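\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Nonexistence of regular reflection at an axis of symmetry and a lower bound for the Mach disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a shock converging to the axis in steady axisymmetric flow, governed by the full Euler equations. We prove that it cannot reflect regularly. More precisely, if the flow behind the shock is supersonic and the shock does not oscillate (finite total curvature suffices), then it does not reach the axis. The upstream flow may be nonuniform and rotational, and the limiting shock may have zero strength or be sonic. No limits or bounds are assumed for the flow at the reflection point. Moreover, in a uniform stream a convex shock of strength $\delta$ at unit radius must end at a distance at least $\delta^2/C$ from the axis. This bounds the radius of the Mach disc from below. The exponent is optimal in the class of flows considered.
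\end{abstract}

76L05; 76J20; 35L67

\section{Introduction}

Consider steady supersonic flow in a round jet or intake. An \emph{incident} shock starts at the lip and converges to the axis. In \emph{regular reflection} (RR) it would reach the axis in a \emph{reflection point} and continue as a diverging \emph{reflected} shock. In \emph{Mach reflection} (MR) the two shocks meet off the axis in a \emph{triple point}, and a third shock, the \emph{Mach disc}, closes the gap.

In plane flow every sufficiently weak shock admits an RR with constant states. In axisymmetric flow RR is held to be impossible, however weak the shock. This assertion is classical \cite{cf}; the standard reference, and the closest earlier work, is Rylov \cite{rylov}. It is hard to test, because the disc of a weak shock is tiny, and viscous computations at low Reynolds number do show two-shock patterns \cite{shoev}. The steepening of the shock has been studied numerically and by approximate theories \cite{hornung,hs,isakova}. For the unsteady relative of the problem there are theorems on Guderley's converging shock and its perturbations \cite{jls,cialdea}.

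Two arguments are usually given against RR. First, the characteristic relations contain a term (flow angle)/(radius), which is not integrable at the axis if the flow angle has a nonzero limit. Second, the conical flow behind a straight converging shock ends at a limit line \cite{molder}. Both arguments need information about the flow between the shocks that is not available a priori. That flow need not have a limit at the reflection point, nor be asymptotically conical, nor even be bounded. If the shock strength tends to zero, the conical limit is a uniform flow, which gives no contradiction. If the state behind the shock becomes sonic, hyperbolicity degenerates. We know of no proof that dispenses with such information, and of no rigorous estimate for the size of the disc.

We work with a polytropic gas, $\gamma>1$, without swirl. Let $x$ be the axial and $r$ the radial coordinate. The following class contains the part of an RR or MR that lies ahead of the reflected shock.

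\begin{definition}\label{def:flow}
Let $D=\{|x|<L,\ r_0<r<r_1\}$, where $r_0\ge0$ and $L\le\infty$. A \emph{two-shock flow} in $D$ consists of:
\begin{enumerate}
\item an \emph{upstream flow}: a supersonic $C^1$ solution with positive axial velocity, defined in the whole cylinder $\{|x|<L,\ r<r_1\}$, axis included;
\item a curve $I=\{x=X(r)\}\subset D$ with $X\in C^2(r_0,r_1)$, $X'=-\cot\beta$ and $0<\beta<\pi/2$;
\item an open set $\Omega\subset D\cap\{x>X(r)\}$ whose boundary in $D$ is the disjoint union of $I$ and a relatively closed $C^1$ curve $R$ (possibly empty), with $\Omega$ on one side of $R$;
\item a supersonic solution with positive density and pressure, $C^1$ on $\Omega\cup I\cup R$.
\end{enumerate}
We require that $I$ is an admissible shock of positive strength from the upstream flow into $\Omega$, and that on $R$ the outward normal velocity exceeds the sound speed.
\end{definition}

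The last condition holds on the upstream side of any shock. Nothing is assumed about the flow behind $R$, or about the behaviour of $R$ and of the flow in $\Omega$ as $r\downarrow r_0$. An RR is a two-shock flow with $r_0=0$ and $X(0+)=0$.

\begin{theorem}\label{th:rr}
There is no RR whose incident shock satisfies
\begin{equation}\label{eq:straight}
\int_r^{2r}|\beta'(t)|\,dt\to0\qquad\text{as } r\downarrow0 .
\end{equation}
\end{theorem}

\begin{corollary}
An incident shock cannot reflect regularly if it has finite total curvature, or finitely many inflection points, or curvature $o(1/r)$.
\end{corollary}
\begin{proof}
The first and third conditions imply \eqref{eq:straight} directly. Under the second, $\beta$ is bounded and monotone near $r=0$, so $\beta'$ is integrable there.
\end{proof}

We call $I$ \emph{convex} if it steepens towards the axis, that is, if $\beta$ is nonincreasing in $r$. In a uniform stream with Mach angle $\mu_0$, the quantity $\beta-\mu_0$ is comparable to the relative pressure jump.

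\begin{theorem}\label{th:disc}
Fix $\gamma>1$ and a uniform upstream flow with Mach number $M_0>1$. Consider two-shock flows with $L=\infty$, $r_0<1$, $r_1=2$ and convex $I$, and set $\delta=\beta(1)-\mu_0$. There is a $C=C(\gamma,M_0)$ so that all of them satisfy
\[
r_0\ge\delta^2/C .
\]
For every small $\delta>0$ there is one with $r_0\le C\delta^2$.
\end{theorem}

\begin{corollary}
Consider an MR of a convex shock in a uniform stream, with $\beta(1)-\mu_0=\delta$. If the flow between the incident and reflected shocks is smooth and supersonic for $r<2$, triple point excluded, then the Mach disc has radius at least $\delta^2/C$.
\end{corollary}
\begin{proof}
Let $r_0$ be the radius of the triple point.
\end{proof}

The proofs treat the incident shock as an initial curve and the stream function as time, as in the classical inverse method for a prescribed shock. For finite strength we compare with the flow behind a straight shock. (Elling \cite{elling} excludes certain plane RR by comparison with a straight shock; there the region is elliptic and the tool is the maximum principle.) We show that a characteristic would have to stay beyond the limit line and also turn back from it. For weak shocks we use an exact version of the nonlinear ray picture of \cite{whitham}. Neither argument needs bounds on derivatives in $\Omega$.

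\section{Axisymmetric flow}

The steady Euler equations are
\[
\nabla\cdot(\rho\vec v)=0,\qquad
\nabla\cdot(\rho\vec v\otimes\vec v)+\nabla p=0,\qquad
\nabla\cdot(\rho B\vec v)=0,
\]
with $q=|\vec v|$, $c^2=\gamma p/\rho$ and $B=q^2/2+c^2/(\gamma-1)$. We write the $(x,r)$ components of $\vec v$ as $(q\cos\theta,-q\sin\theta)$, so $\theta>0$ means flow towards the axis.

$B$ is constant along streamlines and continuous across shocks. The substitution $(\rho,q)\mapsto(\rho B,q/\sqrt B)$ of Munk and Prim \cite{mp} maps solutions to solutions and preserves $p$, $\theta$ and $M=q/c$. So we may assume $B\equiv1$. Multiplying $\rho$ and $p$ by a constant, we also arrange $\rho q=1$ for the upstream flow at the origin. Its Mach angle there is called $\mu_0$.

Define the entropy, Mach angle and Prandtl--Meyer angle by
\[
\sigma=\frac{\log(p\rho^{-\gamma})}{\gamma(\gamma-1)},\qquad
\sin\mu=\frac1M,\qquad
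d\nu=\cot\mu\,\frac{dq}q,\quad \nu|_{M=1}=0 .
\]
Then $dp/\rho=-q\,dq-c^2d\sigma$. Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives along $(\cos\theta,-\sin\theta)$ and $(\sin\theta,\cos\theta)$. For smooth flow the equations are equivalent to
\begin{equation}\label{eq:natural}
\partial_\parallel\sigma=0,\qquad
\cot^2\mu\,\frac{\partial_\parallel p}{\rho q^2}-\partial_\perp\theta=\frac{\sin\theta}r,\qquad
\partial_\parallel\theta=\frac{\partial_\perp p}{\rho q^2}.
\end{equation}

Give each upstream streamline the \emph{label} $y$ for which $\pi y^2$ is the enclosed mass flux. It keeps its label across $I$. Where $|\theta|<\pi/2$, streamlines are graphs $r=r(x,y)$. Set
\[
\xi=x/y,\qquad \eta=r/y .
\]
Conservation of mass gives
\begin{equation}\label{eq:r}
r_x=-\tan\theta,\qquad r_y=\frac1{\eta\rho q\cos\theta}.
\end{equation}
Hence a curve with direction $(\cos\Lambda,-\sin\Lambda)$ in the $(x,r)$ plane has slope
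\begin{equation}\label{eq:slope}
\frac{dx}{dy}=\frac{\sin\theta-\cos\theta\cot(\Lambda-\theta)}{\eta\rho q}.
\end{equation}
The characteristics $C^\pm$ have $\Lambda=\theta\mp\mu$. Their slopes are $\lambda_\pm=g\pm h$, where
\[
g=\frac{\sin\theta}{\eta\rho q},\qquad h=\frac{\cos\theta\cot\mu}{\eta\rho q}.
\]
The downstream direction on $C^-$ is that of decreasing $y$. Put
\[
W=\theta-\nu,\quad Z=-\theta-\nu,\quad U=(W,Z,\eta),\quad
F=\frac{\sin\theta}{\eta^2\rho q},\quad \kappa=\sin\mu\cos\mu .
\]
Then \eqref{eq:natural} becomes $\sigma=\sigma(y)$ and
\begin{equation}\label{eq:char}
W_y+\lambda_-W_x=-\frac Fy+\kappa\sigma',\qquad
Z_y+\lambda_+Z_x=\frac Fy+\kappa\sigma' .
\end{equation}
The radial momentum equation reads
\begin{equation}\label{eq:mom}
\eta\,p_y=(q\sin\theta)_x .
\end{equation}
These equations are invariant under translation in $x$ and dilation of $(x,r,y)$.

We regard the coefficients as functions of $(U,\sigma)$. At fixed $\sigma$,
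\[
\partial_\nu\log(\rho q)=-\cot\mu,\qquad 1-\partial_\nu\mu=\frac{\gamma+1}{2\cos^2\mu}.
\]
So $F$ and $g$ are locally Lipschitz up to the sonic value $\nu=0$, and for $\nu>0$
\begin{equation}\label{eq:gnl}
\partial_W\lambda_-=\frac{(\gamma+1)\cos\theta}{4\eta\rho q\sin^2\mu\cos^2\mu}>0 .
\end{equation}
Near $\nu=0$, $\cot\mu$ is a smooth odd function of $\nu^{1/3}$ with positive derivative, while $q,\rho,p$ are smooth even functions of $\nu^{1/3}$.

The letter $C$ denotes positive constants that may change from line to line, and $f_1\asymp f_2$ means $f_2/C\le f_1\le Cf_2$.

\section{Shock conditions}

A subscript $u$ marks the upstream flow, as a function of its own coordinates $(x,y)$. In the setting of Theorem \ref{th:rr} we shrink $D$ so that this flow is nearly constant. Since it is $C^1$ up to the axis,
\begin{equation}\label{eq:up}
\theta_u/y,\quad \partial_xU_u,\quad \sigma_u'\quad\text{are bounded},\qquad
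\eta_u=1+O(|x|+y).
\end{equation}
In a uniform stream $\eta_u=1$ and the first three quantities vanish.

Write the incident shock as $x=s(y)$. On it $\eta=\eta_u$. We use the following standard properties of oblique shocks \cite[Chapter IV]{cf}. The downstream state is a smooth function of the upstream state and $\beta$. Nearly normal shocks are subsonic downstream, so here $\beta$ stays away from $\pi/2$. Furthermore
\[
\theta_u<\theta<\beta,\qquad \theta_u+\mu_u<\beta<\theta+\mu .
\]
By \eqref{eq:slope}, applied on both sides of $I$,
\begin{equation}\label{eq:lax}
s'<\lambda_-<\lambda_+,\qquad e(y):=s'(y)-\lambda_{-,u}(s(y),y)>0 .
\end{equation}
Define
\[
w=W-W_u,\qquad z=Z-Z_u,\qquad j=\sigma-\sigma_u,\qquad a(y)=w(s(y),y).
\]
For a weak shock $a$ increases with $\beta$, and the entropy jump is $a^3$ times a smooth function. On such a shock
\begin{equation}\label{eq:weak}
\begin{gathered}
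a\asymp\beta-\theta_u-\mu_u\asymp e\asymp\lambda_--s',\qquad |z|+|j|\le Ca^2,\\
|dj|\le Ca^2(|d\beta|+\iota\,dy).
\end{gathered}
\end{equation}
Here and below $\iota=0$ for a uniform stream and $\iota=1$ otherwise.

Next we describe the region determined by an arc of $I$. Let $\mathcal D$ be the set of $(x,y)$, $x\ge s(y)$, such that streamline $y$ runs from $I$ to abscissa $x$ within $\Omega\cup I$ and with $|\theta|<\pi/2$. It is relatively open in $\{x\ge s(y)\}$. Let $x=\Gamma_b(y)$, $y\ge b$, be the $C^-$ starting on $I$ at label $b$. By \eqref{eq:lax} the \emph{width} $\ell_b=\Gamma_b-s$ is positive for $y>b$. We say that
\[
G(b,Y)=\{b\le y\le Y,\ s(y)\le x\le\Gamma_b(y)\}
\]
\emph{exists} if $\Gamma_b$ is defined up to $Y$ and this set lies in $\mathcal D$. That is an open condition on $Y$.

Characteristics of one family do not meet, so $\Gamma_{b'}<\Gamma_b$ for $b'>b$. Both characteristics through a point of $G(b,Y)$, followed towards decreasing $y$, stay in $G(b,Y)$ until they reach $I$.

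The reflected shock cannot cut into these regions:

\begin{lemma}\label{lem:cont}
Let $b<Y$ be labels on $I$. Suppose $G(b,Y')$ exists for all $Y'<Y$. Suppose also that on the union of these sets $(x,r)$ stays in a compact subset of $D$ and $\cos\theta$ is bounded away from $0$. Then $G(b,Y)$ exists.
\end{lemma}
\begin{proof}
The image of the union in the $(x,r)$ plane lies in a compact subset of $\Omega\cup I\cup R$, where the flow is $C^1$. So the image of $\Gamma_b$ has an endpoint $P$, and the cross-sections converge to a streamline arc in $\Omega\cup I\cup R$ from $I$ to $P$. This arc cannot return to $I$, where the flow enters $\Omega$.

On $R$ the normal velocity is supersonic, so the velocity and both downstream characteristic directions point strictly out of $\Omega$. Hence the arc can meet $R$ only at $P$. But the downstream $C^-$ from $P$ runs into $\Omega$, so $P\notin R$.
\end{proof}

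\section{Nonexistence of RR}

We begin with the flow behind a straight shock. Its limit line is well known \cite{molder}; we need the fact that the flow angle is still positive there.

Fix a straight shock $x=-r\cot\beta$ in the uniform stream, with $\mu_0<\beta<\pi/2$ and downstream Mach number $\ge1$. Mark its downstream state by a subscript $s$; thus $\xi_s=-\cot\beta$ and $\eta_s=1$.

\begin{proposition}\label{prop:cone}
There is a solution $\bar U(\xi)$ with $\sigma\equiv\sigma_s$ and $\bar U(\xi_s)=U_s$, continuous on an interval $[\xi_s,\xi_*]$ and smooth in its interior. On the closed interval $0<\bar\theta<\pi/2$ and $\bar\eta,\bar\rho>0$. Moreover $\bar\nu>0$ for $\xi>\xi_s$, and
\[
\bar\lambda_->\xi\quad\text{for }\xi<\xi_*,\qquad \bar\lambda_-(\xi_*)=\xi_* .
\]
\end{proposition}
\begin{proof}
Let $x=-r\cot\phi$ and $\omega=\phi-\theta$. For isentropic flow depending only on $\phi$, \eqref{eq:natural} is the Taylor--Maccoll system
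\[
\frac{d\theta}{d\phi}=-H\cos\omega,\qquad
\frac1q\frac{dq}{d\phi}=H\sin\omega,\qquad
H=\frac{\sin\theta}{\sin\phi\,(1-M^2\sin^2\omega)} .
\]
Solve it from $\phi=\beta$ on the maximal interval $[\beta,\phi_*)$ where $\theta>0$ and $0<\omega<\mu$. There $\theta$ and $\mu$ decrease strictly and $d\omega/d\phi\ge1$. So $\phi_*<\pi$, and the limits at $\phi_*$ satisfy $0<\omega_*\le\mu_*<\pi/2$. In particular there is no vacuum. By uniqueness for ODE, $\theta$ cannot reach $0$ while $\omega<\mu$. Therefore $\omega_*=\mu_*$.

Suppose $\theta_*=0$, so that $\phi_*=\mu_*$. With $\Delta=\mu-\omega$ we get $-d\phi/d\theta=(2+o(1))\Delta/\theta$ as $\theta\downarrow0$. For small $\theta$ this gives
\[
\frac{d\Delta}{d\theta}=\frac{d\mu}{d\theta}+1-\frac{d\phi}{d\theta}\ge1+\frac\Delta\theta,
\qquad\text{hence}\qquad \frac d{d\theta}\frac\Delta\theta\ge\frac1\theta .
\]
Then $\Delta/\theta\to-\infty$, contrary to $\Delta>0$. So $\theta_*>0$.

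Along a streamline,
\[
\frac{d\log\eta}{d\phi}=-\frac{\sin\theta}{\sin\phi\sin\omega},\qquad
\frac{d\xi}{d\phi}=\frac{\eta\cos\theta}{\sin\phi\sin\omega}\asymp1,
\]
so $\xi$ can replace $\phi$. Rays have slope $dx/dy=\xi$, and \eqref{eq:slope} yields $\lambda_--\xi=\cos\theta\,(\cot\omega-\cot\mu)/(\eta\rho q)$.
\end{proof}

The main step is that a shock of finite strength cannot even be approximately straight over a long range of radii.

\begin{proposition}\label{prop:finite}
There is no sequence of two-shock flows whose domains exhaust $\{r>0\}$ and which has the following properties on every compact interval of labels $y>0$: the variation of $\sigma_n$ tends to $0$, and on the incident shock $(\xi,U_n,\sigma_n)\to(\xi_s,U_s,\sigma_s)$ uniformly.
\end{proposition}
\begin{proof}
Suppose such sequences exist. Constants depend only on the straight shock, $o(1)$ refers to $n\to\infty$, and $|\cdot|$ is the maximum norm. The terms $\kappa\sigma'$ in \eqref{eq:char} contribute $o(1)$ to integrals along characteristics. Extend $\bar U$ by constants outside $[\xi_s,\xi_*]$.

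Let $\bar\xi(y)$ solve $y\bar\xi'=\bar\lambda_-(\bar\xi)-\bar\xi$ with $\bar\xi(1)=\xi_s$. This is a $C^-$ of the conical flow. Along it $\bar W$ is bounded and $d\bar W/d\log y=-\bar F\le-1/C$. So it reaches $\xi_*$ at a finite label $Y_*$.

Call $Y\in[1,Y_*)$ \emph{good} if, for every sequence as in the statement, $G_n(1,Y)$ exists for large $n$ and $U_n-\bar U(\xi)\to0$ uniformly on it. In that case $\Gamma_{1,n}(y)/y\to\bar\xi(y)$ on $[1,Y]$, because a scalar autonomous ODE with positive continuous right side has unique solutions. The value $1$ is good. Let $Y_1$ be the supremum of the good values.

\medskip\noindent\emph{Step 1: extension.} For each small $\varepsilon>0$ and all sufficiently small $\tau>0$, independently of the sequence, $G_n:=G_n(1,Y_1+\tau)$ exists for large $n$, and on it
\begin{equation}\label{eq:ext}
|U_n-\bar U(\xi)|\le\varepsilon,\qquad \xi\le\bar\xi(Y_1)+\varepsilon .
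\end{equation}
Indeed, choose a good $Y_0\ge Y_1-\tau$. As long as \eqref{eq:ext} holds, $F\asymp\eta\asymp\cos\theta\asymp1$ and $\lambda_\pm$ are bounded. Either characteristic joins a point with $y\ge Y_0$ to the shock or to $G_n(1,Y_0)$ within a $y$-interval of length $2\tau$. By \eqref{eq:r} and \eqref{eq:char}, $\xi$, $\eta$ and the corresponding variable $W$ or $Z$ change by at most $C\tau+o(1)$ on the way. Since $\bar U$ is uniformly continuous, \eqref{eq:ext} then holds with $\varepsilon/2$ if $\tau$ is small. Lemma \ref{lem:cont} completes the continuity argument.

\medskip\noindent\emph{Step 2: comparison.} We claim $Y_1=Y_*$. Suppose $Y_1<Y_*$. For small $\varepsilon$ and $\tau$ we have $Y_1+\tau<Y_*$ and $\lambda_\pm-\xi\asymp1$ on $G_n$. So $\xi$ is a parameter along $C^-$, $C^+$ and streamlines. With $\Phi_\pm=F/(\lambda_\pm-\xi)$, integration from the shock along these three curves gives
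\begin{equation}\label{eq:int}
\begin{gathered}
W_n=W_s-\int\Phi_-\,d\xi+o(1),\qquad Z_n=Z_s+\int\Phi_+\,d\xi+o(1),\\
\eta_n=1-\int\tan\theta\,d\xi+o(1).
\end{gathered}
\end{equation}
$\bar U$ satisfies the same equations without errors. For $t>0$ let
\[
E(t)=\limsup_{n\to\infty}\ \sup_{G_n\cap\{\xi\le\xi_s+t\}}|U_n-\bar U(\xi)| .
\]
It suffices to show $E\equiv0$, for then $Y_1+\tau$ is good.

If $\nu_s>0$, the integrands are Lipschitz in $(U,\sigma)$. Fatou's lemma gives $E(t)\le C\int_0^tE$, so $E\equiv0$.

If $\nu_s=0$, the same argument applies once $E$ is known to vanish near $t=0$, because $|\nu^{1/3}-\bar\nu^{1/3}|\le|\nu-\bar\nu|/\bar\nu^{2/3}$. Steps 3 and 4 supply this.

\medskip\noindent\emph{Step 3: the flow leaves the sonic state.} Let $\nu_s=0$ and fix a small $t>0$. We claim that points $P_n\in G_n$ with $\xi=\xi_s+t$, taken along any subsequence, satisfy
\begin{equation}\label{eq:lower}
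\liminf\nu_n(P_n)\ge t^{3/2}/C .
\end{equation}
Let $y_n$ be the label of $P_n$. Let the $C^-$ and $C^+$ through $P_n$ start on the shock at labels $b_n$ and $b_n+d_n$. Then $0<d_n\le y_n-b_n\asymp t$. Pass to a subsequence with $d_n\to d$. If $d=0$, replace both $d_n$ and $d$ by an arbitrary small positive constant. In either case $o(1)$ terms are now negligible against any power of $d$. We will prove
\begin{equation}\label{eq:td}
t\le Cd^{2/3}.
\end{equation}
This is clear if $b_n+d_n\ge y_n$, so assume the opposite.

For $b_n+d_n\le y\le y_n$, let $x_1(y)\le x_2(y)$ be the $C^+$ from label $b_n+d_n$ and the $C^-$ from label $b_n$. Subscripts $1,2$ denote values on these curves. Let $J(y)$ be the sum of $x_2-x_1$ and the oscillations of $W$ and $Z$ over $[x_1,x_2]$. Initially $J\le Cd$.

The oscillations of $F$ and $g$ are at most $CJ$, by their Lipschitz continuity. Characteristics followed towards decreasing $y$ stay between $x_1$ and $x_2$, and
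\[
(x_2-x_1)'=g_2-g_1-h_1-h_2 .
\]
So \eqref{eq:char} and Gronwall's inequality give
\begin{equation}\label{eq:J}
J\le Cd,\qquad \int_{b_n+d_n}^{y_n}(h_1+h_2)\,dy\le Cd .
\end{equation}
Since $W_s+Z_s=0$, we also have
\begin{equation}\label{eq:WZ}
-(W_2+Z_1)(y)=\int_{b_n}^{b_n+d_n}F_2\,\frac{dy'}{y'}
+\int_{b_n+d_n}^{y}(F_2-F_1)\,\frac{dy'}{y'}+o(1)\asymp d,
\end{equation}
because the second integral is $O(td)$. Hence $\nu\le Cd$ between the two curves. There
\[
q-q_s=O(d^{2/3}),\qquad p_s-p=\rho q\,(q-q_s)+O(d^{4/3}).
\]

Consider $\Pi(y)=\int_{x_1}^{x_2}(p_s-p)\,dx=O(d^{5/3})$. Write \eqref{eq:mom} as $p_y=\eta^{-1}(q\sin\theta-q_s\sin\theta_1)_x$ and integrate by parts. Since $\eta_x$ is bounded,
\begin{align*}
\Pi'&=\Big[g\,(p_s-p)-\frac{q\sin\theta-q_s\sin\theta_1}\eta\Big]_{x_1}^{x_2}
+O(d^{2/3})(h_1+h_2)+O(d^{5/3})\\
&=\frac{q_s}{\eta_2}(\sin\theta_1-\sin\theta_2)+O(d^{2/3})(h_1+h_2)+O(d^{4/3}).
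\end{align*}
Now $\theta_1-\theta_2=-(W_2+Z_1)-\nu_1-\nu_2$, and $\nu\le Cd^{2/3}h$ because $h\asymp\nu^{1/3}$. By \eqref{eq:WZ},
\[
\Pi'\ge d/C-Cd^{2/3}(h_1+h_2).
\]
Integrating and using \eqref{eq:J}, we find $d\,(y_n-b_n-d_n)\le Cd^{5/3}$. This proves \eqref{eq:td}.

In particular $d$ cannot be chosen arbitrarily small, so no replacement took place. Then $x_1$ and $x_2$ meet in $P_n$, and \eqref{eq:WZ} says $\nu_n(P_n)\asymp d$. With \eqref{eq:td} this gives \eqref{eq:lower}.

\medskip\noindent\emph{Step 4: uniqueness at the sonic state.} The integrands in \eqref{eq:int} are H\"older continuous with exponent $1/3$. So $E(t)\le CtE(t)^{1/3}$, that is, $E(t)\le Ct^{3/2}$.

Put $\zeta=\nu^{1/3}$. The functions $\Phi_\pm$ are smooth in $(\theta,\zeta,\eta,\sigma,\xi)$ and are exchanged by $\zeta\mapsto-\zeta$. At the shock state, $A:=\partial_\zeta\Phi_-=-\partial_\zeta\Phi_+$ is positive. From $d\bar\nu/d\xi=(\bar\Phi_--\bar\Phi_+)/2\sim A\bar\zeta$ we get $\bar\zeta^2\sim2At/3$ at $\xi=\xi_s+t$, as $t\downarrow0$.

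By \eqref{eq:lower} there is a $k>0$, independent of small $t$, with $\zeta_n\ge k\bar\zeta$ on $G_n\cap\{\xi=\xi_s+t\}$ for large $n$. There
\[
|\zeta_n-\bar\zeta|=\frac{|\nu_n-\bar\nu|}{\zeta_n^2+\zeta_n\bar\zeta+\bar\zeta^2}
\le\frac{|U_n-\bar U|}{(1+k)\bar\zeta^2}.
\]
Fix $\alpha$ with $\frac3{2(1+k)}<\alpha<\frac32$. Then \eqref{eq:int} and Fatou's lemma give, on some interval $0<t\le t_0$,
\[
E(t)\le\alpha\int_0^tE(t')\,\frac{dt'}{t'} .
\]
So the finite number $\sup_{t\le t_0}t^{-3/2}E(t)$ is at most $2\alpha/3$ times itself, and must vanish. This completes the proof that $Y_1=Y_*$.

\medskip\noindent\emph{Step 5: the limit line.} Apply Step 1 with $Y_1=Y_*$ and small $\varepsilon$. Then $\lambda_+-\xi\asymp1$ on $G_n$, since $\bar\lambda_+-\xi>0$ on $[\xi_s,\xi_*]$. The functions $\Gamma_{1,n}(y)/y-\xi_*$ are uniformly Lipschitz. Along a subsequence they converge uniformly on $[Y_*,Y_*+\tau]$ to a function $\chi$ with $\chi(Y_*)=0$.

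Let $1\le Y<Y_*$ and $y_n\in[Y,Y_*+\tau]$, and set $b_n=y_n/Y\ge1$. Dividing all lengths in the $n$-th flow by $b_n$ gives another sequence as in the statement. Since $Y$ is good, $\Gamma_{b_n,n}(y_n)/y_n\to\bar\xi(Y)$, and $U_n-\bar U\to0$ uniformly on $G_n(b_n,y_n)\subset G_n$. Letting $Y\uparrow Y_*$ we conclude that
\[
\chi\ge0,
\]
and that $U_n-\bar U\to0$ uniformly on $G_n\cap\{\xi\le\xi'\}$ for each $\xi'<\xi_*$.

Now consider the point of $\Gamma_{1,n}$ with label $y\in[Y_*,Y_*+\tau]$. Follow its $C^+$ and its streamline back to $\xi=\xi'$. Letting $n\to\infty$ and then $\xi'\uparrow\xi_*$ shows that at this point
\[
|Z_n-\bar Z(\xi_*)|+|\eta_n-\bar\eta(\xi_*)|\le C\chi(y)+o(1).
\]
On the other hand $F\ge1/C$, so integration along $\Gamma_{1,n}$ gives
\[
W_n\le\bar W(\xi_*)-(y-Y_*)/C+o(1).
\]
Since $\bar\lambda_-(\xi_*)=\xi_*$ and $\bar\nu(\xi_*)>0$, \eqref{eq:gnl} implies that along $\Gamma_{1,n}$
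\[
y\frac{d\xi}{dy}=\lambda_--\xi\le C\chi(y)-(y-Y_*)/C+o(1).
\]
In the limit,
\[
0\le\chi(y)\le C\int_{Y_*}^y\chi-(y-Y_*)^2/C .
\]
Gronwall's inequality forces $\chi\equiv0$, and then the right side is negative for $y>Y_*$. This is a contradiction.
\end{proof}

We turn to weak shocks, for which $G(b,Y)$ is a thin layer.

\begin{lemma}\label{lem:layer}
Consider one of the following cases.
\begin{enumerate}
\item[(a)] The flow is an RR satisfying \eqref{eq:straight}, $0<b<Y$ with $Y$ small, and $m(y)\equiv A$.
\item[(b)] The upstream flow is uniform, $L=\infty$, $I$ is convex, $2r_0<b<Y\le r_1/2$, and $m(y)=Ay^{-1/2}$.
\end{enumerate}
Suppose that the shock is weak on $[b,Y]$, with $a\le m$ and $m(b)$ sufficiently small. Then $G(b,Y)$ exists, and on it
\begin{equation}\label{eq:layer}
|w|\le2m,\qquad |z|+|j|+|\eta-\eta_u|\le Cm^2,\qquad \ell_b\le Cmy .
\end{equation}
Along $\Gamma_{b'}$, $b\le b'<Y$, we have
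\begin{equation}\label{eq:width}
\ell_{b'}'+e=Kw+O(m^2+\iota\ell_{b'})\qquad\text{with a function }K\asymp1,
\end{equation}
and, in cases (a) and (b) respectively,
\begin{gather}
(b'/y)\,a(b')-CA^2\le w\le(b'/y)^{1/4}a(b')+CA^2,\label{eq:wa}\\
|y^{1/2}w-(b')^{1/2}a(b')|\le Cm(b)A .\label{eq:wb}
\end{gather}
The constants do not depend on $b,Y,A$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cont} it suffices to derive these estimates on $G(b,Y')$, $Y'\le Y$, assuming $|w|,|z|,|\eta-\eta_u|\le3m$ there. Let $N=|w|+|z|+|j|+|\eta-\eta_u|$, so $N\le Cm$. Subtract \eqref{eq:char} for the upstream flow and use \eqref{eq:up} and $\theta-\theta_u=(w-z)/2$. This gives
\begin{align*}
dw&=-\alpha\,(w-z)\,dy/y+O(\iota N)\,dy+\kappa\,dj&&\text{along }C^-,\\
dz&=\phantom{-}\alpha\,(w-z)\,dy/y+O(\iota N)\,dy+\kappa\,dj&&\text{along }C^+,
\end{align*}
with $\alpha=\frac12+O(m+\iota y)$. Also
\begin{equation}\label{eq:width0}
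\ell_{b'}'+e=(\lambda_--\lambda_{-,u})(\Gamma_{b'}(y),y)+O(\iota\ell_{b'}).
\end{equation}

As $e>0$, \eqref{eq:width0} implies $\ell_b\le Cmy$. Integrating $\eta_x=-\tan\theta/y$ and its upstream counterpart from the shock gives $|\eta-\eta_u|\le Cm^2$. Since $\lambda_+-s'\asymp1$, the $C^+$ from a point with label $y$ reaches the shock within a $y$-interval of length $Cmy\le y/2$. The variation of $\beta$ on $[y/2,y]$ is bounded, so \eqref{eq:weak} gives $|z|\le Cm^2$. Now \eqref{eq:width} follows from \eqref{eq:width0} and \eqref{eq:gnl}.

The equation for $w$ has become
\[
dw=-\tilde\alpha\,w\,dy/y+O(m^2)\,(dy/y+|d\beta|),\qquad \tilde\alpha=\tfrac12+O(m+\iota y).
\]
In case (a), $\frac14\le\tilde\alpha\le1$. Summing the errors over dyadic intervals yields \eqref{eq:wa}. In case (b),
\[
d(y^{1/2}w)=O(A^2y^{-1/2})\,(dy/y+|d\beta|),
\]
and $\beta$ has variation at most $\pi/2$. This yields \eqref{eq:wb}. Either estimate implies $|w|\le2m$.
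\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rr}]
Consider an RR satisfying \eqref{eq:straight}.

Suppose first that $\beta(r_n)\to\beta>\mu_0$ for some $r_n\downarrow0$. Divide lengths by $r_n$ and translate so that the shock passes through $(-\cot\beta,1)$. On compact intervals of radii the shock angle converges to $\beta$ with vanishing variation, by \eqref{eq:straight}. The upstream state on the shock converges to its value at the origin, also with vanishing variation. The limiting downstream Mach number is $\ge1$. This contradicts Proposition \ref{prop:finite}.

Therefore $\beta\to\mu_0$, and $A(Y):=\sup_{0<y\le Y}a(y)$ tends to $0$ with $Y$. Apply Lemma \ref{lem:layer}(a) with $A=A(Y)$. Let $Y/2\le b'<Y$, and choose $b<b'$ with $b\le A^4Y$. By \eqref{eq:wa}, $\int_b^Y|w|\,dy\le CA^2Y$ along $\Gamma_b$. So \eqref{eq:width} and Gronwall's inequality give
\[
\sup_{[b,Y]}\ell_b+\int_b^Ye\,dy\le CA^2Y .
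\]
Along $\Gamma_{b'}$, however, $w\ge a(b')/2-CA^2$, while $\ell_{b'}\le\ell_b$. Integrating \eqref{eq:width} over $[b',Y]$ we obtain
\[
a(b')\,(Y-b')\le CA(Y)^2\,Y .
\]
For $b'<Y/2$ use this with $2b'$ in place of $Y$. Altogether, for all small $Y$ and $0<Y'<Y$,
\[
A(Y')\le C\frac{Y}{Y-Y'}\,A(Y)^2 .
\]

We iterate in the manner of De Giorgi. The numbers $A_i=A\big((1+2^{-i})Y/2\big)$ satisfy $A_{i+1}\le C2^iA_i^2$. Choose $Y$ so small that $CA_0\le\frac12$. By induction $A_i\le2^{-i}A_0$, so $A(Y/2)=0$. But $I$ has positive strength. Hence the RR does not exist.
\end{proof}

\section{Size of the Mach disc}

In this section the upstream flow is uniform, so $y=r$ on $I$. Constants depend only on $\gamma$ and $M_0$. First we show that a weak convex shock grows at least at the acoustic rate $r^{-1/2}$.

\begin{proposition}\label{prop:growth}
In the setting of Theorem \ref{th:disc} there are $\varepsilon_0,C_0>0$ with the following property. If $2r_0<b<1$ and $\beta(b)\le\mu_0+\varepsilon_0$, then $a(1)\le C_0\,b^{1/2}a(b)$.
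\end{proposition}
\begin{proof}
By convexity the shock is weak on $[b,1]$, and $a$ is nonincreasing there. Let $C_0\ge2$ and $A=C_0b^{1/2}a(b)$. If the claim fails, there is a first $Y\in(b,1)$ with $Y^{1/2}a(Y)=A$. Monotonicity gives $Y\ge4b$.

Lemma \ref{lem:layer}(b) applies, since $m(b)=C_0a(b)\le CC_0\varepsilon_0$. By \eqref{eq:wb}, $|w|\le(C_0^{-1}+Cm(b))\,m$ on $\Gamma_b$. Also $e\ge a(Y)/C$ on $[b,Y]$. Integrating \eqref{eq:width},
\[
0<\ell_b(Y)\le\Big(C\big(C_0^{-1}+m(b)\big)-\frac1C\Big)AY^{1/2}.
\]
The right side is negative if we take $C_0$ large and then $\varepsilon_0$ small.
\end{proof}

Next we construct flows that attain this rate.

\begin{proposition}\label{prop:example}
For small $\varepsilon>0$ consider the convex shock with
\[
a(y)=\varepsilon\,(y^{-1/2}+y^{-3/4}),\qquad y\ge1 .
\]
Behind it there is a supersonic $C^1$ flow on all of $\{y\ge1,\ s(y)\le x\le\Gamma_1(y)\}$. It satisfies \eqref{eq:layer} with $m=2\varepsilon y^{-1/2}$.
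\end{proposition}
\begin{proof}
The shock determines $\sigma(y)$ and Cauchy data for $(W,Z,r)$. Equations \eqref{eq:char} and the second equation of \eqref{eq:r} form a diagonal hyperbolic system whose speeds satisfy $s'<\lambda_-<0<\lambda_+$. A noncharacteristic problem of this kind has a unique local $C^1$ solution in its domain of determinacy. The solution continues as long as it stays in a compact set of states and its first derivatives stay bounded \cite{liyu}.

The quantity $V=r_x+\tan\theta$ vanishes on the shock by the mass jump condition. The difference of the equations \eqref{eq:char} is $\theta_y+g\theta_x+h\nu_x=-F/y$, which gives $V_y=-(r_y/r)V$. So $V\equiv0$ and we have an Euler flow. The estimates of Lemma \ref{lem:layer}(b) apply to it, since their derivation uses only the equations.

It remains to bound $P=W_x$ and $Q=Z_x$. Differentiating along the shock we get $Q=O(m/y)$ and
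\[
(\lambda_--s')P=-a'-\frac a{2y}+O(m^2/y)=\frac\varepsilon4y^{-7/4}+O(\varepsilon^2y^{-2}).
\]
So $P\asymp y^{-5/4}$ on the shock, by \eqref{eq:weak}. We claim that for large $C_1$, and then small $\varepsilon$, the inequalities
\begin{equation}\label{eq:barrier}
C_1^{-1}y^{-5/4}<P<C_1y^{-1},\qquad |Q|<y^{-1}
\end{equation}
persist.

While they hold, the $x$-derivative of \eqref{eq:char} gives $dQ/dy=O(y^{-2})$ along $C^+$. The layer is crossed in a $y$-interval of length $O(my)$, so $Q=O(m/y)$. Along $C^-$ it follows that
\[
\frac{dP}{dy}=-(\partial_W\lambda_-)P^2-\Big(\frac12+O(m)\Big)\frac Py+O(m/y^2).
\]
The $O$ terms may depend on $C_1$, but $\partial_W\lambda_-\asymp1$ independently of it. At $P=C_1y^{-1}$ the right side is less than $-P/y$. At $P=C_1^{-1}y^{-5/4}$ it is greater than $-\frac54P/y$. So neither barrier is reached, and \eqref{eq:barrier} holds for all $y$.
\end{proof}

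\begin{proof}[Proof of Theorem \ref{th:disc}]
If $2r_0<b<1$ and $\beta(b)\le\mu_0+\varepsilon_0$, then $\delta\le Cb^{1/2}$ by Proposition \ref{prop:growth} and \eqref{eq:weak}. So there is a $C_2$, large enough that $\delta^2/C_2<1$, with
\[
\beta>\mu_0+\varepsilon_0\qquad\text{for }2r_0<r<\delta^2/C_2 .
\]

Suppose $r_0/\delta^2\to0$ along a sequence of flows. Then this range of radii contains $N_n$ disjoint intervals of the form $[b/N_n,bN_n]$, for some $N_n\to\infty$. On one of them, with $b=b_n$, the monotone function $\beta$ varies by at most $\pi/(2N_n)$. Along a subsequence $\beta(b_n)$ converges to a limit $\ge\mu_0+\varepsilon_0$. After dividing lengths by $b_n$ and translating, we have a sequence excluded by Proposition \ref{prop:finite}. This proves $r_0\ge\delta^2/C$.

For the second assertion fix a flow from Proposition \ref{prop:example} and a large $Y$. Let $R$ be the curve $dx/dy=\lambda_-+\tau$, $2\le y\le4Y$, starting on the shock at label $2$. For small $\tau>0$ it is close to $\Gamma_2$ and lies between the shock and $\Gamma_1$. Its slope is negative and strictly between $\lambda_-$ and $\lambda_+$. By \eqref{eq:slope}, the gas crosses it with supersonic normal velocity.

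On the region between the shock and $R$ the map $(x,y)\mapsto(x,r)$ is injective, because $r_y>0$ and the sections $x=\text{const}$ are intervals. Since $\eta$ is close to $1$, the image is a two-shock flow in $3<r<2Y$. Dividing lengths by $Y$ gives $r_0=3/Y$ and $\delta\asymp Y^{-1/2}$. All small $\delta$ occur as $Y$ varies.
\end{proof}

\section{Interpretation}

In plane flow the term $F$ is absent from \eqref{eq:char}. The flow behind a straight shock is then constant, and local RR is decided by the shock polar. At an axis the shock polar does not decide: a shock satisfying \eqref{eq:straight} has no RR at any angle. The obstruction depends on the strength.
\begin{enumerate}
\item A shock cannot fade out at the axis, because the characteristics that sustain it do not fit into the layer behind it.
\item A shock of finite strength, up to and including the sonic one, cannot stay nearly straight, because of the limit line.
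\item A convex shock in a uniform stream that continues to radii of order $\delta^2$ has finite strength there. After that it can reduce its radius only by a bounded factor while the flow behind it remains smooth and supersonic.
\end{enumerate}
None of this depends on the flow behind the reflected shock, or on the structure of the triple point.

Some cases are not covered. We do not treat swirl, subsonic pockets or further shocks between $I$ and $R$, or incident shocks that turn by a fixed amount on infinitely many dyadic scales. We also do not construct MR: the examples for Theorem \ref{th:disc} describe only the flow ahead of $R$. They show that the exponent $2$ cannot be improved within Definition \ref{def:flow}. Whether complete Mach reflections with discs of radius comparable to $\delta^2$ exist remains open.

\end{document}
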